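\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,bm}
\usepackage[final]{hyperref}

\begin{document}

\title{Model independent GTMD bounds for diffractive dijet production at EIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predictions for exclusive diffractive dijet production in terms of the small-$x$ gluon GTMD
rely on models whose results differ by more than an order of magnitude. We show that in the
same leading order framework the cross section obeys an upper bound that holds for every GTMD
built from Wilson lines. The bound is quadratic in one inclusive structure function, $F_2$ or
$F_L$, and applies at any momentum transfer, photon virtuality and quark mass, with all
azimuthal harmonics and multiple scatterings included. It is optimal for photoproduction of
light quarks in the correlation limit. An arbitrary odderon raises it by at most a factor 2.12.
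For forward electroproduction we also derive an optimal lower bound, and in a benchmark EIC
kinematics we fix the transverse cross section to within a factor 2.88 without any fitted
parameter. With HERA data on $F_2$ as input, the model previously fitted to H1 dijet data
exceeds the upper bound in the forward direction by a factor of about 6 to 10 at the pomeron
momentum fractions of those data.
\end{abstract}


\maketitle

\section{Introduction}

Exclusive diffractive dijet production has long been known to probe the transverse momentum of
gluons \cite{NZ94,BLW}. Its off-forward amplitude at small $x$ was studied in \cite{Altinoluk}
and was identified in \cite{HXY} as a probe of the dipole gluon Generalized Transverse Momentum
Dependent distribution (GTMD). Model studies followed in e.g.\
\cite{Hagiwara,Mantysaari,Salazar}. Boer and Setyadi \cite{BS1} fitted a McLerran-Venugopalan
(MV) type model to H1 data \cite{H1jets} and used it to make predictions for the Electron-Ion
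Collider (EIC). They later added an $x$ dependence and found tension with $J/\psi$ data
\cite{BS2}. Linek et al.\ \cite{Linek} compared five GTMD models, obtaining between 36 and
674~pb for the H1 cuts, and concluded that the model of \cite{BS1} overshoots the ZEUS dijet
data. Recent calculations use models of Generalized Parton Distributions (GPDs)
\cite{Chall1,Pang,Chall2}, and the helicity structure of heavy quark pair production was worked
out in \cite{Bellotti}. If the EIC disagrees with one of these predictions, it will be unclear
whether the model or the framework is at fault.

In this paper we derive predictions that need no model. They follow from the positivity of the
Wilson line correlator. Positivity has been used before to bound GPDs by parton densities
\cite{MR,PST,Pobylitsa}, and to constrain forward small-$x$ gluon distributions and dipole
models \cite{Cotogno,GP}. Our starting inequality is the direct analogue of those results.
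Model independent bounds in the dipole picture are also known for ratios of inclusive structure
functions \cite{EN} and for integrated diffractive rates \cite{Pumplin,GelisPeshier}. The latter
are linear in the inclusive cross section and do not give the fall-off with jet momentum. Our
main result, Eq.\ (\ref{mainxs}), bounds the cross section differentially in the jet momentum
and in $t$ by the square of $F_2$ or $F_L$. To our knowledge no such bound has been given
before. The difficulty is that the dijet kernel is singular when a gluon carries the momentum of
a jet, so that taking absolute values does not give a uniform bound. We overcome this by
estimating the azimuthal harmonics of the kernel one by one.

The outline is the following. Section \ref{defs} defines the GTMD and derives its positivity
property, and section \ref{xs} collects the cross section expressions. The upper bound and its
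optimality are proven in section \ref{upper} and the lower bound in section \ref{lower}. In
section \ref{hera} we insert HERA data and compare with the model of \cite{BS1}. Section
\ref{eic} gives the predictions for the EIC, after which we conclude.

\section{Definition and positivity of the small-$x$ gluon GTMD\label{defs}}

We work in the framework of \cite{HXY,BS1}: leading order (LO), eikonal scattering and zero
skewness, so that $|t|=\Delta^2$. Bold symbols are transverse vectors, $p=|\bm p|$, and $N_c=3$.
The momentum fraction $x$ at which the target is probed is held fixed and mostly suppressed.

The target is an ensemble of Wilson lines $U(\bm x)\in SU(3)$ with average
$\langle\dots\rangle_C$. We assume only that
\begin{itemize}
\item[(i)] the average is taken with a non-negative, rotationally invariant weight;
\item[(ii)] the target has finite size, in the sense that
$\int d^2\bm x\,\langle{\rm Tr}\,uu^\dagger\rangle_C<\infty$ for $u=U-1$.
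\end{itemize}
The value of this last integral does not enter the results. The dipole amplitude and its
transform are
\begin{align}
N(\bm x,\bm y)=1-\frac{1}{N_c}\langle{\rm Tr}\,U(\bm x)U^\dagger(\bm y)\rangle_C,\qquad
\tilde N(\bm r,\bm\Delta)=2\int d^2\bm b\;e^{-i\bm\Delta\cdot\bm b}\,
N\Big(\bm b+\frac{\bm r}{2},\bm b-\frac{\bm r}{2}\Big).
\end{align}
Up to sign conventions for $\bm r$ and $\bm\Delta$, the GTMD of \cite{BS1} is
${\cal F}^{[\Box]}(\bm q,\bm\Delta)=2N_c\int\frac{d^2\bm r}{(2\pi)^2}\,
e^{-i\bm q\cdot\bm r}\tilde N(\bm r,\bm\Delta)$.

Throughout we write $\bm p=\bm q+\bm\Delta/2$ and $\bm p'=\bm q-\bm\Delta/2$. Inserting $U=1+u$,
with $\tilde u(\bm p)=\int d^2\bm x\,e^{-i\bm p\cdot\bm x}u(\bm x)$, gives
\begin{align}
\tilde N(\bm r,\bm\Delta)&=c_+e^{i\bm\Delta\cdot\bm r/2}+c_-e^{-i\bm\Delta\cdot\bm r/2}
-\int d^2\bm q\;g(\bm q,\bm\Delta)\,e^{i\bm q\cdot\bm r},\label{decomp}\\
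g(\bm q,\bm\Delta)&=\frac{2}{(2\pi)^2N_c}
\langle{\rm Tr}\,\tilde u(\bm p)\,\tilde u(\bm p')^\dagger\rangle_C .
\end{align}
The coefficients $c_\pm(\bm\Delta)$ come from the terms linear in $u$ and $u^\dagger$. They are
finite by (ii), because ${\rm Re\,Tr}\,u=-\frac12{\rm Tr}\,uu^\dagger$ and the imaginary part is
bounded by Eq.\ (\ref{su3}) below. Since $N(\bm x,\bm x)=0$,
\begin{align}
c_++c_-=\int d^2\bm q\;g(\bm q,\bm\Delta).\label{sumrule}
\end{align}
The forward function $g(p)\equiv g(\bm p,\bm 0)$ is non-negative and isotropic. It gives the
dipole cross section
\begin{align}
\sigma_{\rm dip}(r)=\tilde N(\bm r,\bm 0)=\int d^2\bm p\;g(p)\,[1-J_0(pr)].\label{sigdip}
\end{align}
Because $g(\bm q,\bm\Delta)$ is a scalar product, the Cauchy-Schwarz inequality yields
\begin{align}
|g(\bm q,\bm\Delta)|\le\sqrt{g(p)\,g(p')}.\label{CS}
\end{align}

We have $N(\bm y,\bm x)=N(\bm x,\bm y)^*$. The $C$-even part ${\rm Re}\,N$, which is all that
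the models keep, therefore corresponds to the part of $\tilde N$ that is even in $\bm r$. It has
the form (\ref{decomp}) with $g$ replaced by
$g^+=\frac12[g(\bm q,\bm\Delta)+g(-\bm q,\bm\Delta)]$ and with $c_+=c_-$, and it again obeys
Eqs.\ (\ref{sumrule}) and (\ref{CS}).

The odderon ${\rm Im}\,N$ is restricted by the group, as pointed out in \cite{Lappi}. An $SU(3)$
matrix with eigenphases $\theta_1,\theta_2,-\theta_1-\theta_2$ satisfies
$3+2\,{\rm Re\,Tr}\,U=|1+e^{i\theta_1}+e^{-i\theta_2}|^2\ge0$. Applying this to
$e^{\pm2\pi i/3}U$ gives
\begin{align}
\sqrt3\,|{\rm Im\,Tr}\,U|\le3-{\rm Re\,Tr}\,U,\qquad\text{hence}\qquad
|{\rm Im}\,N|\le\frac{1}{\sqrt3}\,{\rm Re}\,N.\label{su3}
\end{align}

The link between exclusive and inclusive scattering will be the function
\begin{align}
{\cal G}(M^2)=\int d^2\bm p\;\frac{G(p)}{p^2+M^2},\qquad G(p)=p^2g(p).
\end{align}
In the leading logarithmic approximation $M^2{\cal G}(M^2)$ is $4\pi^2\alpha_s/N_c$ times the
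gluon momentum density at the scale $M$, but we will not use that approximation.

\section{Exclusive dijet and inclusive cross sections\label{xs}}

Consider $\gamma^*p\to q\bar q\,p$ for a flavor of charge $e_f$ and mass $m_f$. The quark has
momentum fraction $z$ and transverse momentum $\bm k$, and the antiquark has $\bar z=1-z$ and
$\bm\Delta-\bm k$. We define
\begin{align}
\epsilon^2=z\bar zQ^2+m_f^2,\qquad d^2=k^2+\epsilon^2,\qquad
d_2^2=(\bm k-\bm\Delta)^2+\epsilon^2,\qquad
\vec\psi(\bm k)=\frac{(\bm k,\epsilon)}{k^2+\epsilon^2},
\end{align}
where an arrow denotes a three-component vector. The LO amplitudes form the vector
\begin{align}
\vec A=(\bm V,\epsilon\Phi)
&=\frac{1}{2N_c}\int d^2\bm q\;{\cal F}^{[\Box]}(\bm q,\bm\Delta)\,\vec\psi(\bm k-\bm p)
\nonumber\\
&=c_+\vec\psi(\bm k-\bm\Delta)+c_-\vec\psi(\bm k)
-\int d^2\bm q\;g(\bm q,\bm\Delta)\,\vec\psi(\bm k-\bm p).\label{amp}
\end{align}
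The cross sections of \cite{Altinoluk,HXY,BS1}, with the mass terms as in \cite{Linek}, then
read
\begin{align}
\frac{d\sigma_T}{dz\,dk^2\,d|t|}&=\frac{N_c\alpha_{em}e_f^2}{32\pi^2}
\left\langle(z^2+\bar z^2)|\bm V|^2+m_f^2|\Phi|^2\right\rangle_\phi,\label{sigT}\\
\frac{d\sigma_L}{dz\,dk^2\,d|t|}&=\frac{N_c\alpha_{em}e_f^2}{32\pi^2}\;
4z^2\bar z^2Q^2\left\langle|\Phi|^2\right\rangle_\phi .\label{sigL}
\end{align}
Here $\langle\dots\rangle_\phi$ is the average over the azimuth $\phi$ of $\bm k$ at fixed $k$,
$\bm\Delta$ and $x$. The elliptic and all higher harmonics of the GTMD contribute to it.

The inclusive structure functions at a virtuality $Q_0^2$, which need not equal $Q^2$, are
\cite{NZ91}
\begin{align}
F_{T,L}(x,Q_0^2)=\frac{N_cQ_0^2}{8\pi^4}\sum_fe_f^2\int_0^1dz_0\int d^2\bm r\;
\sigma_{\rm dip}(r)\times
\begin{cases}
(1-2\zeta)\,\epsilon_0^2K_1^2(\epsilon_0r)+m_f^2K_0^2(\epsilon_0r)&(T)\\
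4\zeta^2Q_0^2\,K_0^2(\epsilon_0r)&(L)
\end{cases}
\end{align}
with $\zeta=z_0(1-z_0)$, $\epsilon_0^2=\zeta Q_0^2+m_f^2$ and $F_2=F_T+F_L$. We insert Eq.\
(\ref{sigdip}) and use a Feynman parameter $y_0$, with $\omega=y_0(1-y_0)$:
\begin{align}
\int d^2\bm r\,[1-J_0(pr)]\left\{\epsilon_0^2K_1^2,\;\epsilon_0^2K_0^2\right\}
=\frac{\pi}{2}\int_0^1dy_0\,\frac{p^2\,\{1-2\omega,\;2\omega\}}{\epsilon_0^2+\omega p^2}.
\end{align}
This gives the standard impact factor form, for $i=T,L,2$,
\begin{align}
F_i=\int d^2\bm p\;G(p)\,w_i(p^2),\qquad
w_i(p^2)=\frac{N_c}{16\pi^3}\sum_fe_f^2\int_0^1dz_0\int_0^1dy_0\,
\frac{Q_0^2\,n_i}{\epsilon_0^2+\omega p^2},\label{weights}
\end{align}
where
\begin{align}
n_T=(1-2\zeta)(1-2\omega)+\frac{2\omega m_f^2}{\epsilon_0^2},\qquad
n_L=\frac{8\zeta^2\omega Q_0^2}{\epsilon_0^2},\qquad n_2=n_T+n_L.
\end{align}
Since $n_i\ge0$, each $w_i$ is a superposition with non-negative coefficients of the functions
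$1/(p^2+M^2)$, with $M^2=\epsilon_0^2/\omega$. In particular $w_i$ decreases and $p^2w_i$
increases with $p$.

We will need two elementary estimates of these weights. First,
$n_2\ge1-2\zeta-2\omega+12\zeta\omega$. The $y_0$ integral of the right-hand side is $2/3$, and
the mean of $\omega$ with this weight is $3/20+\zeta/10$. Jensen's inequality in $y_0$, followed
by the $z_0$ integration, gives
\begin{align}
w_2(p^2)\ge\frac{1}{4\pi^3}\,\frac{Q_0^2}{Q_0^2+p^2/10}\sum_f\frac{e_f^2}{s_f}
\ln\frac{s_f+1}{s_f-1},\qquad s_f^2=1+\frac{4m_f^2+3p^2/5}{Q_0^2+p^2/10}.\label{w2}
\end{align}
Second, for massless quarks the integrand of $w_L$ is $8\zeta\omega/(\zeta+\nu\omega)$ with
$\nu=p^2/Q_0^2$. Jensen's inequality with the weight $\zeta\omega$ shows that its integral is at
least $\frac{10}{9}/(1+\nu)$. The inequality
$(\zeta+\nu\omega)(\omega+\nu\zeta)\ge\zeta\omega(1+\nu)^2$ shows that it is at most
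$\frac43/(1+\nu)$. Therefore
\begin{align}
\frac56\,Q_0^2\,{\cal G}(Q_0^2)\le\frac{4\pi^3F_L(x,Q_0^2)}{\sum_fe_f^2}
\le Q_0^2\,{\cal G}(Q_0^2).\label{FLG}
\end{align}
The second inequality also holds for massive quarks, because $w_L$ decreases with $m_f$.

\section{Upper bound on the dijet cross section\label{upper}}

We introduce a dimensionless reduced amplitude and a scale $\mu$,
\begin{align}
{\cal A}=d^2\left\langle d_2^2\,|\vec A|^2\right\rangle_\phi^{1/2},\qquad
\mu^2=(d+\Delta)\Big(d+\frac{\Delta}{2}\Big).
\end{align}
We will prove that for every target obeying (i) and (ii), for all kinematics and for every
$M>0$,\footnote{For $\epsilon=0$ the integral in Eq.\ (\ref{amp}) converges for almost all
$\bm k$, and the statement is meant for almost all $k$.}
\begin{align}
{\cal A}\le\kappa\,(M^2+\mu^2)\,{\cal G}(M^2),\qquad
\kappa=\begin{cases}1&\text{for $C$-even exchange},\\
1+\pi/(4\sqrt3)<1.454&\text{including the odderon}.\end{cases}\label{master}
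\end{align}
Dividing by $M^2+\mu^2$ and integrating over $M^2$ with the coefficients of Eq.\
(\ref{weights}) turns this into
\begin{align}
{\cal A}\le\kappa\,\frac{F_i(x,Q_0^2)}{w_i(\mu^2)}.\label{mainamp}
\end{align}
Since $d_2\ge d-\Delta$, Eqs.\ (\ref{sigT}) and (\ref{sigL}) then give our main result: for
$\Delta<d$, any $Q_0$ and $i=T,L,2$,
\begin{align}
\boxed{\;\frac{d(\sigma_T+\sigma_L)}{dz\,dk^2\,d|t|}\le
\frac{N_c\alpha_{em}e_f^2}{32\pi^2}\;\frac{\kappa^2Z}{d^4(d-\Delta)^2}
\left[\frac{F_i(x,Q_0^2)}{w_i(\mu^2)}\right]^2\;}\label{mainxs}
\end{align}
Here $Z=\max\{z^2+\bar z^2,\,(m_f^2+4z^2\bar z^2Q^2)/\epsilon^2\}\le1$, where the second entry
is omitted if $\epsilon=0$. The next three subsections contain the proof of Eq.\
(\ref{master}).

\subsection{Matrix form of the amplitude}

With the Pauli matrices $\sigma_j$ we write $\hat p=p_1\sigma_1+p_2\sigma_2$ for any transverse
vector, and define
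\begin{align}
X_1=\hat k+\epsilon\sigma_3,\qquad X_2=X_1-\hat\Delta,\qquad X=X_1-\hat p.
\end{align}
Then $\vec\psi(\bm k)\cdot\vec\sigma=X_1^{-1}$, and likewise for the other two terms in Eq.\
(\ref{amp}). From $X_1=X+\hat p$ and $X_2=X+\hat p'$ one finds
$X_1X^{-1}X_2=X_1+\hat p'+\hat pX^{-1}\hat p'$. Together with Eq.\ (\ref{sumrule}) this gives
\begin{align}
B\equiv-X_1(\vec A\cdot\vec\sigma)X_2
=c_-\hat\Delta+\int d^2\bm q\;g(\bm q,\bm\Delta)\left[\hat p'+\hat pX^{-1}\hat p'\right].
\end{align}
We use the norm $\|B\|^2=\frac12{\rm Tr}B^\dagger B$. The matrices $X_1/d$ and $X_2/d_2$ are
unitary and $\|\vec A\cdot\vec\sigma\|=|\vec A|$, so
\begin{align}
{\cal A}=d\,\langle\|B\|^2\rangle_\phi^{1/2}.\label{AB}
\end{align}
With $P=p^2+M^2$ and $P'=p'^2+M^2$ we split $B=B_0+\hat S$, where
\begin{align}
B_0&=\int d^2\bm q\;g(\bm q,\bm\Delta)\;\hat p\,T\,\hat p',\qquad
T=X^{-1}+\frac{\hat p}{P},\\
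\bm S&=c_-\bm\Delta+\int d^2\bm q\;g(\bm q,\bm\Delta)\,\frac{M^2\bm p'}{P}.\label{Sdef}
\end{align}
The term added to $X^{-1}$ makes $T$ fall off like $1/p^2$. The remainder $\bm S$ does not
depend on the jet momentum.

\subsection{Azimuthal harmonics}

Let $\theta$ be the azimuth of $\bm p$, and put $\vartheta=\theta-\phi$. We expand
\begin{align}
\frac{1}{(\bm k-\bm p)^2+\epsilon^2}=\frac1R\sum_{n}\rho^{|n|}e^{in\vartheta},\qquad
R=\sqrt{(d^2+p^2)^2-4k^2p^2},\qquad\rho=\frac{d^2+p^2-R}{2kp}\le1 .
\end{align}
For $\epsilon=0$ we omit the circle $p=k$, which has measure zero. The Fourier coefficients of
the two diagonal entries of $T$ are at most $\epsilon/R$ in modulus. The off-diagonal entries
are $e^{i\phi}\sum_n\tau_ne^{in\vartheta}$ and its complex conjugate, with
\begin{align}
\tau_{n\le0}=\rho^{|n|}\,\frac{k-p\rho}{R},\qquad
\tau_1=\frac pP-\frac{p-k\rho}{R},\qquad
\tau_{n\ge2}=-\rho^{n-1}\,\frac{p-k\rho}{R}.
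\end{align}
The central estimate is that, with $p_>=\max(p,d)$,
\begin{align}
\Omega(p)\equiv\max_n\tau_n^2+\frac{\epsilon^2}{R^2}\le\frac{M^2+d^2}{P\,p_>^2}.\label{Omega}
\end{align}

We first treat $n\ne1$, where it suffices to consider $n=0$ and $n=2$. With
$v=p^2+\epsilon^2-k^2$ one has $R^2=v^2+4k^2\epsilon^2$ and $k-p\rho=(R-v)/(2k)\ge0$. Hence
\begin{align}
E(p)\equiv\tau_0^2+\frac{\epsilon^2}{R^2}=\frac{1}{2k^2}\Big(1-\frac vR\Big)
\le E(0)=\frac{1}{d^2},\qquad\tau_0=kE(p),\label{Edef}
\end{align}
because $v/R$ does not decrease with $p$. The inversion $p\to\tilde p=d^2/p$ leaves $\rho$
unchanged and multiplies $R$ by $d^2/p^2$. Moreover $k(1+\rho^2)=(p+\tilde p)\rho$, so that
$-R\tau_2=k-\tilde p\rho\ge0$ and
\begin{align}
\tau_2^2+\frac{\epsilon^2}{R^2}=\frac{d^4}{p^4}\,E(\tilde p)\le\frac{d^2}{p^4}.
\end{align}
Comparing $k-p\rho$ with $k-\tilde p\rho$ shows that $|\tau_0|$ is the larger coefficient for
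$p\le d$, and $|\tau_2|$ for $p\ge d$. Thus $\tau_n^2+\epsilon^2/R^2\le d^2/p_>^4$ for all
$n\ne1$. This respects Eq.\ (\ref{Omega}), since $Pd^2\le(M^2+d^2)p_>^2$.

For $n=1$ we use $R^2=(p^2-d^2)^2+4p^2\epsilon^2$ and define
\begin{align}
\eta=\frac{p(p-k\rho)}{R}=\frac12\Big(1+\frac{p^2-d^2}{R}\Big)\in[0,1],\qquad
\eta(1-\eta)=\frac{p^2\epsilon^2}{R^2}.
\end{align}
From $R\le d^2+p^2$ we get $\eta\le p^2/(d^2+p^2)$ if $p\le d$, and $1-\eta\le d^2/(d^2+p^2)$ if
$p\ge d$. In both cases $\eta\le p^2/p_>^2$ and $1-\eta\le d^2/p_>^2$. Therefore
\begin{align}
\tau_1^2+\frac{\epsilon^2}{R^2}=\frac{1}{P^2}\Big[\eta\,\frac{M^4}{p^2}+(1-\eta)\,p^2\Big]
\le\frac{M^4+p^2d^2}{P^2p_>^2}\le\frac{M^2+d^2}{P\,p_>^2},
\end{align}
which completes the proof of Eq.\ (\ref{Omega}).

The matrices $\hat p$ and $\hat p'$ are off-diagonal. Each entry of $B_0$ therefore involves a
single entry of $T$, and up to an overall phase it has the form
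\begin{align}
H(\phi)=\int d^2\bm p\;h(\bm p)\sum_n\lambda_n(p)\,e^{in(\theta-\phi)},\qquad
|h(\bm p)|=pp'\,|g(\bm q,\bm\Delta)|\le\sqrt{G(p)G(p')} .
\end{align}
Here $\lambda_n$ are the Fourier coefficients of that entry and $h$ does not depend on $\phi$.
We apply Parseval's identity on each circle of radius $p$ and the triangle inequality to the
radial integral:
\begin{align}
\langle|H|^2\rangle_\phi^{1/2}\le2\pi\int_0^\infty p\,dp\;\max_n|\lambda_n(p)|\,
\big[G(p)\,\langle G(p')\rangle_\theta\big]^{1/2}.
\end{align}
Next we apply the Cauchy-Schwarz inequality with the weight $L(p)=M^2+(p+\Delta)^2$. Since
$L(p)\ge P'$, we have $\int d^2\bm p\,G(p')/L(p)\le{\cal G}(M^2)$. Summing over the four entries
and using Eq.\ (\ref{Omega}) gives
\begin{align}
\langle\|B_0\|^2\rangle_\phi\le{\cal G}(M^2)\int d^2\bm p\;G(p)\,L(p)\,\Omega(p)
\le{\cal G}^2(M^2)\,\frac{(M^2+d^2)\,L(d)}{d^2},
\end{align}
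where in the last step we used that $L(p)/p_>^2$ is largest at $p=d$. Replacing the geometric
mean of $M^2+d^2$ and $L(d)$ by the arithmetic mean, we arrive at
\begin{align}
d\,\langle\|B_0\|^2\rangle_\phi^{1/2}\le
\Big(M^2+d^2+d\Delta+\frac{\Delta^2}{2}\Big)\,{\cal G}(M^2).\label{B0}
\end{align}
This holds with or without the odderon.

\subsection{The remainder and the odderon}

We write $\bm S=\bm S^++\bm S^-$ for the $C$-even and $C$-odd parts. In $\bm S^+$ we have
$c_-=\frac12\int d^2\bm q\,g^+$, and we may symmetrize under $\bm q\to-\bm q$, i.e.\
$\bm p\leftrightarrow-\bm p'$:
\begin{align}
\bm S^+=\frac12\int d^2\bm q\;g^+(\bm q,\bm\Delta)
\Big[\frac{p'^2}{P'}\,\bm p-\frac{p^2}{P}\,\bm p'\Big].
\end{align}
The length of the bracket is $pp'\,|\bm p/P-\bm p'/P'|$. It is at most $pp'\Delta/\sqrt{PP'}$,
because of the identity $|\bm p/P-\bm p'/P'|^2+M^2(1/P-1/P')^2=\Delta^2/(PP')$. With Eq.\
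(\ref{CS}) and the Cauchy-Schwarz inequality we find
\begin{align}
|\bm S^+|\le\frac{\Delta}{2}\,{\cal G}(M^2).\label{Splus}
\end{align}
Equations (\ref{AB}), (\ref{B0}) and (\ref{Splus}) prove Eq.\ (\ref{master}) with $\kappa=1$.

For the odderon we go to coordinate space. Inserting Eq.\ (\ref{decomp}) shows that Eq.\
(\ref{Sdef}) is equivalent to
\begin{align}
\bm S=M^2\int\frac{d^2\bm r}{2\pi}\;e^{i\bm\Delta\cdot\bm r/2}
\Big[\bm\Delta\,K_0(Mr)+iM\,\frac{\bm r}{r}\,K_1(Mr)\Big]\tilde N(\bm r,\bm\Delta).
\end{align}
By Eq.\ (\ref{su3}), the odd part of $\tilde N(\bm r,\bm\Delta)$ is at most
$\sigma_{\rm dip}(r)/\sqrt3$ in modulus. The required integrals are
\begin{align}
M^2\int_0^\infty r\,dr\,K_0(Mr)[1-J_0(pr)]&=\frac{p^2}{P},\\
M^2\int_0^\infty r\,dr\,K_1(Mr)[1-J_0(pr)]&=\frac\pi2-\frac{M^2}{P}\int_0^{\pi/2}d\theta\,
\sqrt{1+\frac{p^2}{M^2}\sin^2\theta}\;\le\;\frac\pi2\,\frac{p^2}{P}.
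\end{align}
The second follows from Euler's transformation applied to
$\int_0^\infty ds\,sK_1(s)J_0(as)=\frac\pi2\,{}_2F_1(\frac32,\frac12;1;-a^2)$, which is a case
of formula 6.576.3 of \cite{GR}. Hence
\begin{align}
d\,|\bm S^-|\le\frac{1}{\sqrt3}\Big(\frac\pi2\,dM+d\Delta\Big)\,{\cal G}(M^2)
\le\frac{\pi}{4\sqrt3}\,(M^2+\mu^2)\,{\cal G}(M^2),
\end{align}
where we used $2dM\le M^2+d^2$ and $3\pi/8>1$. This completes the proof of Eq.\ (\ref{master}).

\subsection{Optimality}

At $\Delta=0$ the odderon does not contribute and ${\cal A}=d^3|\vec A|$. The vector $\bm V$
points along $\bm k$, and
\begin{align}
V=k\int d^2\bm p\;g(p)\Big[\frac{1}{d^2}-E(p)\Big],\qquad
\Phi=\int d^2\bm p\;g(p)\Big[\frac{1}{d^2}-\frac1R\Big].\label{forward}
\end{align}
Consider the target $U={\rm diag}(e^{i\lambda a(\bm x)},e^{-i\lambda a(\bm x)},1)$, where $a$ is
real and radial, and its Fourier transform $\tilde a$ is smooth and supported in a thin ring of
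radius $p_0$. This target obeys (i) and (ii) and has no odderon. For $\lambda\to0$ one has
$g(\bm q,\bm\Delta)\propto\lambda^2\tilde a(p)\tilde a(p')+O(\lambda^4)$. With
$g_0=\int d^2\bm p\,g(p)$, the thin ring limit gives $F_i/g_0\to p_0^2\,w_i(p_0^2)$.

For photoproduction of massless quarks $\epsilon=0$, and Eq.\ (\ref{forward}) reduces to the
known expression \cite{Hagiwara}
\begin{align}
{\cal A}=k^2\int_{p>k}d^2\bm p\;g(p).\label{photo}
\end{align}
A ring just outside $p=k$ gives ${\cal A}=k^2g_0$, so Eqs.\ (\ref{mainamp}) and (\ref{mainxs})
with $\kappa=1$ are approached arbitrarily closely. If the ring is scaled with $k$, the ratio
${\cal A}/(k^2g_0)$ is a continuous function of $\Delta/k$. Also
$p^2w_i(p^2)/w_i(\mu^2)\le\max(p^2,\mu^2)$ by monotonicity. The bound is therefore optimal at
$t=0$ for every $k$, and asymptotically optimal at any $t$ in the correlation limit
$\Delta/k\to0$.

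For $\epsilon>0$ we take $p_0=d$. Then $R=2d\epsilon$ and $E=1/[2d(d+\epsilon)]$, and Eq.\
(\ref{forward}) gives $|\vec A|^2=g_0^2E$, i.e.
\begin{align}
{\cal A}^2=\frac{d}{2(d+\epsilon)}\left[\frac{F_i}{w_i(d^2)}\right]^2
\ge\frac14\left[\frac{F_i}{w_i(d^2)}\right]^2 .
\end{align}
At $t=0$, Eq.\ (\ref{mainamp}) with $\kappa=1$ is thus within a factor 2 of the best possible
bound on ${\cal A}$ for every virtuality and mass. We do not claim that the odderon value of
$\kappa$ is optimal.

\section{Lower bound for forward electroproduction\label{lower}}

For $\epsilon>0$, Eq.\ (\ref{Edef}) can be written as $1/E=R(R+v)/(2\epsilon^2)$. Using
$dR/dv=v/R$ one finds
\begin{align}
\frac{d}{dv}\,\frac1E=\frac{(R+v)^2}{2\epsilon^2R},\qquad
\frac{d}{dv}\ln\frac{(R+v)^2}{R}=\frac{2R-v}{R^2}>0 .
\end{align}
So $1/E$ is a convex function of $p^2$ and lies above its tangent at $p=0$. At that point
$R=d^2$ and $R+v=2\epsilon^2$, which gives
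\begin{align}
\frac{1}{E(p)}\ge d^2\Big(1+\frac{p^2}{Q_*^2}\Big),\qquad Q_*^2=\frac{d^4}{2\epsilon^2}.
\end{align}
Inserting this in Eq.\ (\ref{forward}) and then using Eq.\ (\ref{FLG}), we obtain
\begin{align}
V\ge\frac{k}{d^2}\,{\cal G}(Q_*^2)\ge
\frac{2k\epsilon^2}{d^6}\;\frac{4\pi^3F_L(x,Q_*^2)}{\sum_{f'}e_{f'}^2},\label{Vlow}
\end{align}
and therefore
\begin{align}
\left.\frac{d\sigma_T}{dz\,dk^2\,d|t|}\right|_{t=0}\ge
6\pi^4\alpha_{em}e_f^2\,(z^2+\bar z^2)\,\frac{k^2\epsilon^4}{d^{12}}
\left[\frac{F_L(x,Q_*^2)}{\sum_{f'}e_{f'}^2}\right]^2 .\label{floor}
\end{align}
The right-hand side has the form of the leading logarithmic result of \cite{NZ94,BLW}, with the
gluon density expressed through $F_L$. We see that with the scale $Q_*$ this approximation
becomes a strict lower bound, to all orders in multiple scattering. For massless quarks it is
optimal, since a ring with $p_0\to0$ saturates every step.

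At $k=\epsilon$ there is an equally simple upper bound. In this case $Q_*^2=d^2$, $v=p^2$ and
$R=\sqrt{p^4+d^4}\ge(p^2+d^2)/\sqrt2$, so
\begin{align}
V=\frac{k}{d^2}\int d^2\bm p\;\frac{G(p)}{\sqrt{p^4+d^4}}
\le\sqrt2\;\frac{k}{d^2}\,{\cal G}(d^2).\label{Vup}
\end{align}
By the first inequality of Eq.\ (\ref{FLG}), for massless quarks the cross section then exceeds
the right-hand side of Eq.\ (\ref{floor}) by at most a factor $2\,(6/5)^2=2.88$.

\section{Comparison with the model fit of H1 data\label{hera}}

We now apply the upper bound with $F_2$ and with $\kappa=1$, as is appropriate for the models.
For this we only need that the dipole contribution does not exceed the measured $F_2$. We choose
$Q_0^2=650\ {\rm GeV}^2$, where the combined HERA data \cite{HERA} give, rounding upward,
\begin{align}
F_2<1\quad\text{for } x\ge0.013,\qquad F_2<0.7\quad\text{for } x\ge0.032 .\label{F2data}
\end{align}
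In Eq.\ (\ref{w2}) we keep three massless flavors and charm with $m_c=1.5$ GeV. Dropping bottom
only weakens the bound. For photoproduction of $u$, $d$ and $s$ jets, integrated over $z$, Eq.\
(\ref{sigT}) becomes
\begin{align}
\left.\frac{d\sigma^{\gamma p}}{dk\,d|t|}\right|_{t=0}
=\frac{\alpha_{em}\,{\cal A}^2}{12\pi^2k^5}.\label{gammap}
\end{align}
The resulting limits are listed in Table \ref{tab}.

\begin{table}[htb]
\begin{tabular}{l|cccc}
\hline\hline
$k$ [GeV] & 3 & 5 & 7 & 9\\ \hline
upper limit on ${\cal A}/F_2$ & \ 19.5\ & \ 22.8\ & \ 26.2\ & \ 29.7\ \\
upper limit on $F_2^{-2}\,d\sigma^{\gamma p}/dk\,d|t|$ [nb/GeV$^3$] & 38 & 4.0 & 0.98 & 0.36\\
$d\sigma^{\gamma p}/dk\,d|t|$ in the model of \cite{BS1}, leading power [nb/GeV$^3$]
 & -- & 19.5 & 3.6 & 1.03\\
\hline\hline
\end{tabular}
\caption{\label{tab} Limits at $t=0$ on light quark dijet photoproduction, from Eqs.\
(\ref{w2}), (\ref{mainamp}) and (\ref{gammap}), with $F_2=F_2(x,650\ {\rm GeV}^2)$. The last row
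uses Eq.\ (\ref{Amodel}).}
\end{table}

The model of \cite{BS1} is
\begin{align}
N=e^{-\epsilon_rr^2}\left[1-\exp\left(-\frac{r^2}{4}\,\chi\,Q_{s0}^2\,e^{-b^2/(2R_p^2)}
\ln\Big[\frac{1}{r^2\Lambda^2}+e\Big]\right)\right],
\end{align}
with $R_p=0.5$ fm, $Q_{s0}^2=0.5\ {\rm GeV}^2$, $\epsilon_r=(0.5\ {\rm fm})^{-2}$,
$\Lambda=0.24$ GeV and the fitted value $\chi=1.25$. At small $r$ it gives
$\sigma_{\rm dip}\simeq\pi R_p^2\,\chi Q_{s0}^2\,r^2\ln[1/(r^2\Lambda^2)]$, which corresponds to
the tail $g(p)\simeq4R_p^2\chi Q_{s0}^2/p^4$.\footnote{Strictly speaking this model is not an
average over Wilson lines. The damping factor makes $\sigma_{\rm dip}$ vanish at large $r$,
whereas Eq.\ (\ref{sigdip}) tends to $g_0>0$. The factor does not affect the tail.} Equation
(\ref{photo}) then gives
\begin{align}
{\cal A}_{\rm model}\simeq4\pi R_p^2\,\chi\,Q_{s0}^2\approx50,\label{Amodel}
\end{align}
up to relative corrections of order $\epsilon_r/k^2$ and $\chi Q_{s0}^2\ln(k^2/\Lambda^2)/k^2$.
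We use this leading power value only for $k\ge5$ GeV, the range of the H1 data.

In diffraction the target is probed at the pomeron momentum fraction $x_{\mathbb P}$, whose
average in the H1 data is 0.03--0.04 \cite{BS2}. With $F_2<0.7$, the model exceeds the largest
allowed forward cross section by a factor of about 10 at $k=5$ GeV and 6 at $k=9$ GeV. If one
takes $x=x_{\mathbb P}/2$ instead \cite{NSS}, then $F_2<1$ applies and the factors are about 5
and 3. No other impact parameter profile, elliptic term or unitarization can reproduce this
normalization. This supports the conclusion of \cite{Linek}, using inclusive data only and
without reference to other models.

The choice of $x$ matters here. In \cite{BS1} the fitted $\chi$ was associated with
$x\sim(1$--$3)\times10^{-3}$. At $x=3\times10^{-3}$ and $Q_0^2=150\ {\rm GeV}^2$ one has
$F_2\approx1.4$ \cite{H1rise}, and Eq.\ (\ref{w2}) gives ${\cal A}\le33.6\,F_2\approx47$ at
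$k=5$ GeV. At that $x$ the model would lie near the upper limit rather than far above it.

\section{Predictions for EIC\label{eic}}

Table \ref{tab} applies directly to the EIC. In photoproduction at $\gamma p$ energy $W$ one has
$x_{\mathbb P}\ge4k^2/W^2$. Taking $x=x_{\mathbb P}$, Eq.\ (\ref{F2data}) allows us to set
$F_2=1$ in the limits for $k\ge0.058\,W$ and $F_2=0.7$ for $k\ge0.09\,W$. For example, at
$W=100$ GeV the forward light quark cross section $d\sigma^{\gamma p}/dk\,d|t|$ cannot exceed
$0.98\ {\rm nb/GeV}^3$ at $k=7$ GeV and $0.18\ {\rm nb/GeV}^3$ at $k=9$ GeV. For smaller
$x_{\mathbb P}$ one uses $F_2$ at a lower $Q_0$.

The same numbers cover electroproduction. At $t=0$ and fixed $x$, the factor
$1/[d^6w_2^2(d^2)]$ in Eq.\ (\ref{mainxs}) decreases with $d$, and for massless quarks
$\int_0^1Z\,dz=2/3+1/(3\sqrt3)$. The cross section limits of Table \ref{tab}, multiplied by
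1.29, therefore bound $\sigma_T+\sigma_L$ at every $Q^2$. For charm jets
$e_c^2\int_0^1Z\,dz\le4/9$, so these limits hold as they stand, again at every $Q^2$. Away from
$t=0$ the limits rise slowly, e.g.\ by about 30\% at $k=5$ GeV and $|t|=0.25\ {\rm GeV}^2$ in
photoproduction. They do not contain the diffractive slope, which inclusive data do not
determine.

The sharpest test combines dijet data with a measurement of $F_L$ at the same $x$. One of the
EIC benchmarks of \cite{BS1} is $Q=2k$ with four massless flavors. For $z=1/2$ this means
$k=\epsilon$, and Eqs.\ (\ref{floor}) and (\ref{Vup}) give, summed over flavors,
\begin{align}
\Sigma\;\le\;\left.\frac{d\sigma_T}{dz\,dk^2\,d|t|}\right|_{t=0,\;z=1/2,\;Q=2k}\le\;2.88\,\Sigma,
\qquad\Sigma=\frac{27\pi^4\alpha_{em}}{640}\,\frac{F_L^2(x,2k^2)}{k^6}.\label{window}
\end{align}
As an illustration, $F_L=0.1$ and $k=3$ GeV would give the range
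$0.16$--$0.46\ {\rm nb/GeV}^4$. The band of \cite{BS1}, obtained by varying $\chi$ from 1.0 to
1.5 within one model, spans a factor 2.25 at leading power. The window (\ref{window}) is only
slightly wider and holds for all GTMDs obeying (i) and (ii). Its lower edge does require that
the dipole contribution accounts for all of $F_L$.

\section{Conclusions}

We have shown that inclusive structure functions bound the LO cross section for exclusive
diffractive dijet production, whatever the form of the small-$x$ gluon GTMD. The upper bound
(\ref{mainxs}) is differential in the jet momentum and in $t$, allows for quark masses, all
azimuthal harmonics and the odderon, and is optimal for $C$-even photoproduction of light quarks
in the correlation limit. The lower bound (\ref{floor}) holds in the forward direction and is
optimal for massless quarks. With HERA data on $F_2$, the normalization of the model fitted to
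the H1 dijet data is excluded at the $x_{\mathbb P}$ values of those data.

The inequalities are exact within the LO eikonal framework at zero skewness. They do not cover
$q\bar qg$ final states, which dominate hard diffractive dijets when exclusivity is not imposed
\cite{IMT}. Nor do they cover soft gluon radiation \cite{Shao}, or the skewness and quark
exchange effects that grow with $x_{\mathbb P}$ \cite{Chall1}. A violation at the EIC would
therefore show that such effects are needed, since no change of the GTMD model could remove it.

\end{document}
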